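\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\V{{\mathbb V}}
\def\bA{{\mathbb A}}
\def\bE{{\mathbb E}}
\def\bH{{\mathbb H}}
\def\bL{{\mathbb L}}
\def\bO{{\mathbb O}}
\def\bS{{\mathbb S}}
\def\bU{{\mathbb U}}
\def\bW{{\mathbb W}}
\def\cA{{\mathcal A}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cL{{\mathcal L}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\G{{\Gamma}}
\def\fl{{\mathfrak l}}
\def\m{{\mathfrak m}}
\def\bu{{\bullet}}
\def\Xbar{{\overline{X}}}
\def\MHS{{\mathsf{MHS}}}
\def\MHM{{\mathsf{MHM}}}
\def\Loc{{\mathsf{Loc}}}
\def\GL{{\mathrm{GL}}}
\def\IH{{I\!H}}

\newcommand\im{\operatorname{im}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\End{\operatorname{End}}
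\newcommand\Gr{\operatorname{Gr}}
\newcommand\Hdg{\operatorname{Hdg}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\Res{\operatorname{Res}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\ch{\operatorname{ch}}
\newcommand\tr{\operatorname{tr}}
\newcommand\ati{\operatorname{at}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{bigtheorem}{Theorem}
\newtheorem{bigcorollary}[bigtheorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Higher Extensions of Variations]{Higher Extensions of Variations of Mixed Hodge Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\tableofcontents

\section{Introduction}

The aim of this paper is to describe, in all degrees, how Yoneda extensions of
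variations of mixed Hodge structure (MHS) compare with Deligne--Beilinson
cohomology. Fix a subfield $\F$ of $\R$, and write $\MHS(X)$ for the category of
admissible variations of $\F$-MHS over a complex variety $X$. For
quasi-projective manifolds, Hain \cite[Thm.~1]{hain} constructed a multiplicative
homomorphism
$$
\theta^n : \Ext^n_{\MHS(X)}(\F,\V) \to H^n_\cD(X,\V).
$$
He showed that it is bijective for $n\le 1$, injective for $n=2$, and bijective
for all $n$ when $X$ is an affine curve. We strengthen both parts of this
theorem. For every normal variety, we determine the image of $\theta^2$ and prove
a comparison theorem valid in all degrees. For varieties that are projective over
an affine variety, we show that no new obstruction appears in degrees above
$\max(2,\dim X)$.

The description is in terms of the category $\Loc(X)$ of \emph{all} complex local
systems of finite rank over $X$. The natural map
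$$
\alpha^n : \Ext^n_{\Loc(X)}(\C,\V_\C) \to H^n(X,\V_\C)
$$
involves no Hodge theory. It depends only on the homotopy type of $X$ and the
monodromy of $\V$. It is bijective for $n\le 1$ and injective for $n=2$. The image
of $\alpha^2$ consists of the products $a\cup b$, where $a\in H^1(X,\bW)$ and
$b\in H^1(X,\bW^\ast\otimes\V_\C)$ for some local system $\bW$. We call these
classes \emph{decomposable}.

The local systems that are subquotients of objects of $\MHS(X)$ are the
representations of an affine $\F$-group $\cG$. It is the inverse limit of the
relative completions of $\pi_1(X)$ used in \cite{hain}. The map $\theta$ is
assembled from the morphisms of MHS
$$
\beta^n : H^n(\cG,V) \to H^n(X,\V),
$$
where $V$ is the fiber of $\V$ over the base point. Although most local systems
are usually not representations of $\cG$, they contribute no further cohomology
classes.

\begin{bigtheorem}
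\label{thm:image}
Let $X$ be a normal variety and $\V$ an object of $\MHS(X)$. For every $n$, the
map
$$
H^n(\cG,V)\otimes_\F\C \to \Ext^n_{\Loc(X)}(\C,\V_\C)
$$
is injective, and $(\im\beta^n)\otimes_\F\C = \im\alpha^n$. In particular,
$\im\alpha^n$ underlies a sub-MHS of $H^n(X,\V)$.
\end{bigtheorem}

\begin{bigcorollary}
\label{cor:image}
If $\alpha^{n-1}$ is bijective and $\alpha^n$ is injective for the given $\V$,
then $\theta^n$ is injective, and its image consists of the elements of
$H^n_\cD(X,\V)$ whose Betti class lies in $\im\alpha^n$. In particular, for all
$X$ and $\V$,
$$
\Ext^2_{\MHS(X)}(\F,\V) \cong
\{c\in H^2_\cD(X,\V) : \text{the Betti class of $c$ is decomposable}\}.
$$
\end{bigcorollary}

An affine curve has no cohomology above its dimension. The next theorem is a
substitute for this fact which applies, for instance, to projective varieties.

\begin{bigtheorem}
\label{thm:vanishing}
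Let $X$ be a normal variety of dimension $d$ that is projective over an affine
variety. Suppose that the first Chern class of some ample line bundle on $X$ is
decomposable. Then each $\V$ in $\MHS(X)$ admits an embedding $\V\to\V'$ in
$\MHS(X)$ such that $H^n(X,\V)\to H^n(X,\V')$ is zero for all $n>d$.
\end{bigtheorem}

Together, these results give a necessary and sufficient condition for $\theta$ to
be an isomorphism.

\begin{bigtheorem}
\label{thm:criterion}
For a normal variety $X$ and $m\ge 2$, the following are equivalent:
\begin{enumerate}
\item $\theta^n$ is bijective for all $n\le m$ and all $\V$ in $\MHS(X)$;
\item $\alpha^n$ is surjective for $2\le n\le m$ and all $\V$ in $\MHS(X)$.
\end{enumerate}
If $X$ is projective over an affine variety and these conditions hold with
$m=\max(2,\dim X)$, then $\theta$ is an isomorphism in all degrees.
\end{bigtheorem}

For a normal projective surface, this says that $\theta$ is an isomorphism in all
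degrees and for all $\V$ exactly when every class in every $H^2(X,\V_\C)$ is
decomposable.

Section~\ref{sec:examples} shows that the injection in Theorem~\ref{thm:image}
need not be surjective. It also shows that the bound $\max(2,\dim X)$ is optimal
in every positive dimension, and that the hypothesis on $X$ in the last assertion
cannot be omitted. One question remains open. We do not know whether bijectivity
of $\theta$ for all $\V$ forces $\alpha$ to be bijective for local systems that
do not underlie variations.

The group $\cG$ was introduced by Arapura \cite{arapura}, who studied the
varieties for which $\beta$ is always bijective. Its basic properties are due to
D'Addezio and Esnault \cite{de}; see also Jacobsen \cite{jacobsen}. Katzarkov,
Pantev and To\"en \cite{kpt} studied the groups for which the analogue of $\alpha$
is always bijective. Theorem~\ref{thm:image} assumes nothing of either kind.

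The proof of Theorem~\ref{thm:image} deforms a Yoneda extension of local systems
to one whose terms are representations of $\cG$. Simpson \cite{simpson:higgs} and
Mochizuki \cite{mochizuki} showed that a single local system deforms to a complex
variation. Bakker, Brunebarbe and Tsimerman \cite{bbt}, building on \cite{es},
proved this within each component of an absolute Hodge subset, and our stable
subsets are modeled on theirs. We need a deformation that is functorial, and we
construct it in Section~\ref{sec:twist} from Simpson's filtration
\cite{simpson:iterated}. We also need variations defined over $\F$. These are
found in Section~\ref{sec:rational} by combining variations of minimal energy
(cf.\ \cite{wu}) with an argument of Moret-Bailly \cite{mb}.
Theorem~\ref{thm:vanishing} is proved by an identity of Akizuki--Nakano type
attached to a normal function. The complex that occurs there is an analogue of the
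derivative complexes of \cite{gl,lp}.

\section{Conventions}

Varieties are irreducible and defined over $\C$, and cohomology refers to the
analytic topology. The cohomology of an ind-object is defined as a direct limit.

Throughout, $X$ is a normal variety of positive dimension and $\pi:X'\to X$ is a
proper birational morphism. Here $X'=\Xbar-D$, where $\Xbar$ is smooth and
projective and $D=\bigcup D_j$ has simple normal crossings. Fix $x\in X'$ and put
$\G=\pi_1(X,\pi(x))$. The fibers of $\pi$ are connected. So $\G$ is a quotient of
$\pi_1(X',x)$, and a local system on $X'$ comes from $X$ exactly when it is
trivial on each fiber. Let $\gamma_j$ be a loop around $D_j$. A representation
$\rho$ is \emph{unipotent at infinity} if each $\rho(\gamma_j)$ is unipotent.

All MHS and all variations are graded polarizable. Local monodromy is
quasi-unipotent, and no lattice is required. The category of $\F$-MHS is $\MHS$,
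and $\Hdg A=\Hom_\MHS(\F,A)$. The Weil operator $C$ is $i^{q-p}$ in type $(p,q)$,
and a polarization satisfies $Q(v,Cv)>0$ for real $v\neq0$. A \emph{complex
variation} is a polarizable complex variation of pure Hodge structure. It is given
by a Griffiths transverse filtration $F$ and a flat hermitian form $h$ with
$(-1)^ph>0$ on $F^p\cap (F^{p+1})^\perp$. Its monodromy is semisimple, and each
simple summand is again a complex variation \cite{deligne}.

We take $\MHS(X)$ to be the full subcategory of Saito's $D^b\MHM(X)$ of objects
whose underlying complex is a local system in degree $0$. It lies in the heart of
the classical $t$-structure \cite[4.6]{saito:mhm}. For smooth $X$ it is the usual
category of admissible variations \cite[3.27]{saito:mhm}. In general, $\pi^\ast$
identifies it with the category of objects of $\MHS(X')$ whose monodromy factors
through $\G$. The inverse is the degree $0$ truncation of $\pi_\ast$. Set
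$$
H^n_\cD(X,\V)=\Hom_{D^b\MHM(X)}(\F,\V[n]).
$$
This is the polarizable version of the cohomology used in \cite{hain}. The
distinction disappears for $\F=\R$. For other fields one must use the same class
of MHS on both sides of $\theta$, as the case of a point shows.

\section{The Comparison Map}
\label{sec:formal}

This section recalls results of \cite{hain,de,jacobsen} in the form that we need.

\subsection{The group $\cG$}

Let $\cH$ be either $\MHS(X)$ or its full subcategory of objects that are
unipotent at infinity. Constant variations and the fiber over $x$ split the
tannakian group of $\cH$ as $\Pi=\pi_1(\MHS)\ltimes\cG$. This defines $\cG$ and
makes $\cO(\cG)$ a Hopf algebra in ind-$\MHS$. Monodromy gives a homomorphism
$\G\to\cG(\F)$. Except in Section~\ref{sec:twist}, we take $\cH=\MHS(X)$.

The action of $\Pi$ on $\Pi/\pi_1(\MHS)\cong\cG$ defines an algebra $\bO$ in
ind-$\cH$ with fiber $\cO(\cG)$. Right translation gives a coaction
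$\bO\to\bO\otimes\cO(\cG)$, where $\cO(\cG)$ is viewed as a constant variation.
There are natural isomorphisms in ind-$\cH$,
\begin{equation}
\label{eqn:torsor}
\bO\otimes\bO\cong\bO\otimes\cO(\cG),\qquad \V\otimes\bO\cong V\otimes\bO,
\end{equation}
and the second identifies $\V$ with $(V\otimes\bO)^\cG$. Since $\cO(\cG)$ is an
injective $\cG$-module, an inclusion $\V\subset\bO$ extends, as a map of local
systems, to any $\V'\supset\V$ in $\cH$. Hence:
\begin{itemize}
\item[($\ast$)] if each $\V$ has an embedding in $\cH$ that kills $H^n(X,\V)$,
then $H^n(X,\bO)=0$.
\end{itemize}

\begin{proposition}
\label{prop:group}
We have $H^0(X,\bO)=\F$ and $H^1(X,\bO)=0$. The finite dimensional
$\cG_\C$-modules form a full subcategory of $\Loc(X)$ that is closed under
subquotients and extensions. Its simple objects are the simple summands of the
complexifications of the pure objects of $\cH$.
\end{proposition}

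\begin{proof}
For $\V$ in $\cH$, the invariants $V^\G$ form a constant subobject, so
$V^\G=V^\cG$. This gives $H^0(X,\bO)=\F$. Put $A=H^1(X,\V)$. The identity is a
Hodge class in $H^1(X,A^\ast\otimes\V)$. It lifts to $H^1_\cD$, because
$\Ext^2_\MHS=0$. The lift is an extension of $A$ by $\V$ in $\cH$ in which
$H^1(X,\V)$ dies. So $H^1(X,\bO)=0$ by ($\ast$).

Resolving a $\cG_\C$-module $M$ by sums of copies of $\cO(\cG_\C)$, we obtain
$H^i(\cG_\C,M)=H^i(\G,M)$ for $i\le1$. The subcategory is therefore full and
closed under extensions. A simple $\cG_\C$-module is a subquotient of a pure
variation, so it is semisimple over $\G$. By fullness it is simple over $\G$.
Closure under subquotients follows.
\end{proof}

\subsection{The maps $\theta$ and $\beta$}

The map $\theta$ sends a Yoneda extension to its class in the derived category.
It is multiplicative, and it is the only morphism of $\delta$-functors that is the
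identity in degree $0$.

The standard resolution $V\to I^\bu$, with $I^p=V\otimes\cO(\cG)^{\otimes(p+1)}$,
is a resolution in ind-$\MHS(X)$. As a local system, each $I^p$ is a sum of copies
of $\bO$. The map $\beta$ is the edge map of the spectral sequence of ind-MHS
\begin{equation}
\label{eqn:ss}
E_1^{p,q}=H^q(X,I^p)\Longrightarrow H^{p+q}(X,\V).
\end{equation}
As in \cite[Thm.~7.2]{hain}, there is a commutative diagram with exact rows
\begin{equation}
\label{eqn:diagram}
\vcenter{\xymatrix@C=11pt{
0\ar[r] & \Ext^1_\MHS(\F,H^{n-1}(\cG,V))\ar[r]\ar[d]^{\beta} &
\Ext^n_{\MHS(X)}(\F,\V)\ar[r]\ar[d]^{\theta} &
\Hdg H^n(\cG,V)\ar[r]\ar[d]^{\beta} & 0\\
0\ar[r] & \Ext^1_\MHS(\F,H^{n-1}(X,\V))\ar[r] & H^n_\cD(X,\V)\ar[r] &
\Hdg H^n(X,\V)\ar[r] & 0.
}}
\end{equation}
Smoothness is not needed for this. The rows come from the Hochschild--Serre and
Leray spectral sequences. The right square commutes because Yoneda Ext is a
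universal $\delta$-functor. An element of the upper left group is the image of
some $e\in\Ext^1_\MHS(\F,A)$ under a morphism $u:A\to H^{n-1}(\cG,V)$. Its image
in either row is the product of $e$ with a lift of $u$, so the left square
commutes by multiplicativity.

\begin{lemma}
\label{lem:formal}
For $m\ge1$, the following are equivalent:
\begin{enumerate}
\item $\theta^n$ is bijective for all $\V$ and all $n\le m$;
\item $\beta^n$ is surjective for all $\V$ and all $n\le m$;
\item $H^n(X,\bO)=0$ for $1\le n\le m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (1) and put $A=H^n(X,\V)$. By (\ref{eqn:diagram}) for $A^\ast\otimes\V$,
the identity of $A$ lies in $A^\ast\otimes\im\beta^n$. This is (2). Next, (2)
implies (3), since $H^n(\cG,\cO(\cG))=0$ for $n>0$. If (3) holds, then $\beta^n$
is bijective for $n\le m$ by (\ref{eqn:ss}), and (\ref{eqn:diagram}) gives (1).
\end{proof}

\section{Filtrations of Logarithmic Connections}
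\label{sec:filt}

Fix a $\Q$-subspace $\fl$ of $\C$ with $\fl\cap\Q=0$. A complex representation
$\rho$ of $\pi_1(X',x)$ has \emph{type $\fl$} if the eigenvalues of the
$\rho(\gamma_j)$ lie in $\exp(2\pi i\fl)$. It is then the monodromy of a unique
logarithmic connection $(E,\nabla)$ on $(\Xbar,D)$ whose residues have their
eigenvalues in $\fl$. We call this the \emph{canonical extension}. It is an exact
tensor functor of $\rho$.

\begin{lemma}
\label{lem:chern}
The rational Chern classes of a canonical extension vanish.
\end{lemma}

\begin{proof}
Let $i_j$ be the inclusion of $D_j$. Up to sign, the Atiyah class $\ati(E)$ is
$\sum_j i_{j\ast}\Res_j\nabla$, by \cite[App.~B]{ev}. The projection formula gives
$$
\tr\big(\ati(E)^k\big)=
\pm\sum_j i_{j\ast}\tr\big(\Res_j\nabla\circ\ati(E|_{D_j})^{k-1}\big).
$$
Split $E|_{D_j}$ into the generalized eigenbundles $E_{j,a}$ of the residue, where
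$a\in\fl$. The nilpotent part $N$ of the residue contributes nothing. Indeed, after
a blow-up, which is injective on Hodge cohomology, $N$ strictly lowers a filtration
by subbundles, and the Atiyah class has a representative that preserves this
filtration. Therefore
$$
k\ch_k(E)=\pm\sum_{j,a}a\cdot i_{j\ast}\ch_{k-1}(E_{j,a}).
$$
The left side is rational and the right side lies in
$\fl\otimes H^{2k}(\Xbar,\Q)$, so both vanish.
\end{proof}

By a \emph{Hodge--Higgs bundle} we mean the logarithmic Higgs bundle
$(\Gr_FE,\Gr_F\nabla)$ of a complex variation on $X'$ that is unipotent at
infinity. Slopes are taken with respect to a fixed ample class on $\Xbar$. We use
three known results.
\begin{itemize}
\item[(A)] A slope semistable torsion free logarithmic Higgs sheaf with vanishing
rational Chern classes is an iterated extension of stable locally free ones with
vanishing rational Chern classes \cite[Thm.~2.14]{langer}.
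\item[(B)] A stable logarithmic Higgs bundle $(H,\varphi)$ with vanishing rational
Chern classes, isomorphic to $(H,t\varphi)$ for all $t\in\C^\ast$, is a
Hodge--Higgs bundle. This is the case of trivial parabolic structure of
\cite[Thm.~1.4 and \S10.1]{mochizuki}. The behavior along $D$ is identified in
\cite{simpson:curves,schmid}.
\item[(C)] On a curve, a Hodge--Higgs bundle is polystable of degree $0$. It
determines the monodromy of the variation, and it is stable if the monodromy is
irreducible \cite{simpson:curves}.
\end{itemize}

\begin{definition}
A finite Griffiths transverse filtration $F$ of a logarithmic connection $E$ by
subbundles is \emph{good} if $\Gr_FE$ is an iterated extension of Hodge--Higgs
bundles.
\end{definition}

\begin{proposition}
\label{prop:good}
Every canonical extension has a good filtration.
\end{proposition}

\begin{proof}
We use Simpson's modification \cite{simpson:iterated}. Consider the finite
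Griffiths transverse filtrations of $E$ by saturated subsheaves. If $F^p=F^{p-1}$,
then $F^p$ is the canonical extension of a subrepresentation, so it has degree
$0$. Thus $\sum_p\deg F^p$ has at most $\operatorname{rank}E$ nonzero terms, and it
is bounded above. Choose $F$ to maximize it.

Suppose that $\Gr_FE$ is not semistable. Its maximal destabilizing Higgs subsheaf
$H=\bigoplus H^p$ is graded, saturated and of positive degree. Let
$\widetilde F^{p+1}$ be the inverse image of $H^p$ in $F^p$. Then $\widetilde F$
is saturated and Griffiths transverse, and the sum has increased by $\deg H$. This
is a contradiction.

So (A) applies to $\Gr_FE$, by Lemma~\ref{lem:chern}. Because $\Gr_FE$ is graded,
rescaling the Higgs field permutes the isomorphism classes of its stable factors.
The divisible group $\C^\ast$ must fix each of them. Now apply (B).
\end{proof}

\section{Twisting Local Systems}
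\label{sec:twist}

Deligne's bigrading of a MHS $A$ gives a grading $A_\C=\bigoplus A^p$, where
$A^p=\bigoplus_qI^{p,q}$. It splits $F$ and is compatible with morphisms and tensor
products. Let $\mu_t$ act on $A^p$ by $t^p$. We extend the resulting action of
$\C^\ast$ on the monodromy of variations to other local systems.

\begin{theorem}
\label{thm:twist}
To each representation $\rho:\G\to\GL(W)$ of type $\fl$ one can attach
representations $\rho^t:\G\to\GL(W)$, holomorphic in $t\in\C^\ast$, with
$\rho^1=\rho$ and with the following properties.
\begin{enumerate}
\item A linear map that intertwines $\rho_1$ and $\rho_2$ also intertwines
$\rho_1^t$ and $\rho_2^t$. Twisting commutes with duals.
\item For some cocharacter $\nu$ of $\GL(W)$, the family $\nu_t\rho^t\nu_t^{-1}$
has a limit $\rho^0$ as $t\to0$. This limit is unipotent at infinity, and its
composition factors are complex variations. The canonical extensions of $\rho$ and
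$\rho^0$ have good filtrations with isomorphic graded Higgs bundles.
\item If $\rho$ is the monodromy of a real admissible variation that is unipotent
at infinity, then $\rho^t=\mu_t^{-1}\rho\mu_t$.
\item If $\rho$ is unipotent at infinity, then so is $\rho^t$, and
$(\rho^s)^t=\rho^{st}$. Moreover, $\log\rho^t(\gamma_j)$ is conjugate to
$t\log\rho(\gamma_j)$ by an automorphism of $W$ that commutes with $\End_\G W$.
\end{enumerate}
\end{theorem}

\subsection{A torsor}

A \emph{$\lambda$-connection} will mean a quasi-coherent
$\cO_{\Xbar}[\lambda]$-module with an integrable logarithmic operator satisfying
$\nabla(fe)=f\nabla e+\lambda\,df\otimes e$. Write $\bH^n$ for the hypercohomology
of its de~Rham complex. A logarithmic connection with a Griffiths transverse
filtration has a Rees module $\xi(E)=\bigoplus F^p\lambda^{-p}$, with operator
$\lambda\nabla$. We give $F^p\lambda^{-p}$ degree $p$, so that $\lambda$ has degree
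$-1$. For a MHS $A$, we identify $\xi(A)$ with $A_\C[\lambda]$ by sending
$a\lambda^{-p}$ to $a$ for $a\in A^p$.

In this section, $\cH$ is the category of real admissible variations on $X'$ that
are unipotent at infinity. Let $\bO$ be its algebra and $G$ the complexification of
its group, as in Section~\ref{sec:formal}. For $\V$ in $\cH$, with canonical
extension $E$, the following facts are standard \cite{sz,kashiwara,saito:mhm}.
\begin{itemize}
\item[(a)] The Hodge filtration extends to $E$ by subbundles, and
$\V\mapsto\xi(\V):=\xi(E)$ is an exact tensor functor.
\item[(b)] At a smooth point $P$ of $D$, after a choice of local equation,
$(E_P,F)$ underlies a MHS. This is a tensor functor of $\V$, and the residue has
type $(-1,-1)$.
\item[(c)] The Hodge spectral sequence of the logarithmic de~Rham complex
degenerates and gives the Hodge filtration. That is,
$\bH^n(\xi(\V))=\xi(H^n(X',\V))$.
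\end{itemize}

Put $\cA=\xi(\bO)$. By (a), $\cA$ and $\cA/\cO_{\Xbar}[\lambda]$ are flat, so $\cA$
is faithfully flat. By (\ref{eqn:torsor}) and the identification
$\xi(\cO(G))=\cO(G)[\lambda]$, the scheme $\Spec\cA$ is a $G$-torsor over
$\Xbar\times\bA^1$. It is trivialized over $x\times\bA^1$. For a
$\C[\lambda]$-module $M$ with a rational action of $G$, define a
$\lambda$-connection
$$
\Psi(M)=(M\otimes_{\C[\lambda]}\cA)^G.
$$
By descent, $\Psi$ is an exact tensor functor, $\Psi(M)\otimes\cA=M\otimes\cA$, and
the fiber of $\Psi(M)$ over $x$ is $M$. By (\ref{eqn:torsor}),
$\Psi(V_\C[\lambda])=\xi(\V)$. Every complex variation is a summand of the
complexification of a real one. So each Hodge--Higgs bundle has the form $\Psi(M)$
with $\lambda M=0$.

\begin{lemma}
\label{lem:psi}
The functor $\Psi$ is fully faithful, and its essential image is closed under
extensions.
\end{lemma}

\begin{proof}
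The argument is the usual one for Fontaine's admissible representations. Put
$\Sigma(\cE)=\bH^0(\cE\otimes\cA)$. By (c), all $\bH^n(\cA)$ are flat over
$\C[\lambda]$. Proposition~\ref{prop:group} therefore gives
$$
\bH^0(M\otimes\cA)=M,\qquad \bH^1(M\otimes\cA)=0
$$
for every $\C[\lambda]$-module $M$. Hence $\Sigma\Psi(M)=M$. Also, $\cE$ is in the
essential image exactly when the evaluation map
$\Sigma(\cE)\otimes\cA\to\cE\otimes\cA$ is bijective. In that case, taking
invariants gives a natural isomorphism $\Psi\Sigma(\cE)=\cE$. The vanishing of
$\bH^1$ shows that $\Sigma$ is exact on an extension of two such objects. The five
lemma completes the proof.
\end{proof}

\subsection{Formal modules}

A \emph{formal module} is a finite dimensional filtered vector space $(W,F)$ with
compatible $\C[\lambda]$-linear coactions of $\cO(G)$ on the modules
$M_k=\xi(W)/\lambda^k$. The coactions are required to preserve degrees.

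Given a formal module, $\Psi(M_k)$ is graded and locally free over
$\cO_{\Xbar}[\lambda]/\lambda^k$. In each degree, these sheaves stabilize as $k$
grows. On the limit, $\lambda$ is injective, and its cokernel is the graded vector
bundle $\Psi(M_1)$. The limit is thus the Rees module of a logarithmic connection
$E$ with a Griffiths transverse filtration by subbundles. We have $E_x=W$ and
$\Gr_FE=\Psi(M_1)$.

Conversely, let $F$ be a good filtration of a logarithmic connection $E$. Then
$\xi(E)/\lambda^k$ is an iterated extension of Hodge--Higgs bundles. By
Lemma~\ref{lem:psi}, it equals $\Psi(M_k)$ for the graded module
$M_k=\Sigma(\xi(E)/\lambda^k)$. Restriction to $x$ identifies $M_k$ with
$\xi(E_x)/\lambda^k$. So $(E,F)$ comes from a canonical formal module on $E_x$.

If $M$ has coaction $\Delta$, let $M^t$ be the same space with coaction
$(1\otimes\mu_t)\Delta$. Let $B$ be an $\cO(G)$-comodule in ind-MHS. Then
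$\mu_t:B^t\to B$ is an isomorphism of comodules. It induces an isomorphism
\begin{equation}
\label{eqn:mu}
1\otimes\mu_t:(M\otimes_\C B)^G=(M^t\otimes_\C B^t)^G
\overset{\simeq}{\longrightarrow}(M^t\otimes_\C B)^G,
\end{equation}
which is natural in $M$ and preserves degrees.

\begin{proof}[Proof of Theorem~\ref{thm:twist}]
Choose a good filtration of the canonical extension $E$ of $\rho$, and let $(M_k)$
be its formal module. Let $E^t$ be the connection attached to $(M_k^t)$. Define
$\rho^t$ to be its monodromy on $E^t_x=W$. For the moment, this is a
representation of $\pi_1(X',x)$.

An intertwiner extends to a horizontal map $f:E_1\to E_2$. For large $a$,
$\lambda^af$ maps $\xi(E_1)$ to $\xi(E_2)$. Its fiber over $x$ commutes with the
coactions, and hence with their twists. Applying $\Psi$, passing to the limit and
setting $\lambda=1$ gives a horizontal map $E^t_1\to E^t_2$ with fiber $f_x$. In
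particular, $\rho^t$ does not depend on the filtration. Twisting commutes with
duals because $\Psi$ is a tensor functor. This proves (1).

Let $\nu$ be a cocharacter that splits $F$ on $W$. It identifies $\xi(W)$ with
$W[\lambda]$. The coaction becomes $\sum_{i\ge0}\lambda^i\Delta_i$, where
$\Delta_i:W\to W\otimes\cO(G)$ has degree $i$. Conjugating the twisted coaction by
$\nu_t$ gives $\sum t^i\lambda^i\Delta_i$. This is a coaction on
$W[t,\lambda]/\lambda^k$. Applying $\Psi$ to it yields an algebraic family of
logarithmic connections over $t\in\bA^1$. Its monodromy is holomorphic in $t$, and
equals $\nu_t\rho^t\nu_t^{-1}$ for $t\ne0$. The member at $t=0$ has nilpotent
residues, its monodromy $\rho^0$ is the $G$-module $(W,\Delta_0)$, and its graded
Higgs bundle is $\Psi(M_1)$. This proves (2). For a variation, take the Hodge
filtration and $\nu=\mu$. Then $\Delta_i=0$ for $i>0$, which proves (3).

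Let $P$ be a general point of $D_j$, and let $B$ be the limit MHS of $\bO$ at $P$.
By (b), $\Psi(M)_P=(M\otimes_\C B)^G$, with residue $1\otimes\Res$. Since $\Res$
has degree $-1$, the map (\ref{eqn:mu}) gives a natural isomorphism $E_P\to E^t_P$
that carries $t\Res\nabla$ to the residue of $E^t$. If $\rho$ is unipotent at
infinity, it follows that $E^t$ is the canonical extension of $\rho^t$. Its
filtration is good, since $M^t_1$ is an iterated extension of simple $G$-modules.
Hence $(\rho^s)^t=\rho^{st}$. Local monodromy is naturally conjugate to
$\exp(-2\pi i\Res)$, so (4) follows.

It remains to see that $\rho^t$ is trivial on each fiber $\Phi$ of $\pi$. Resolve
the components of $\Phi$ by smooth projective varieties $\Phi_i$. Choose a point in
each connected component of each $\Phi_i\times_\Phi\Phi_{i'}$. A section of a local
system over $\Phi$ is the same as a collection of sections over the $\Phi_i$ that
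agree at these pairs of points. Define $\sigma(\cE)$ in the same way, using
horizontal sections of the pullbacks of a $\lambda$-connection $\cE$. By (c) on the
$\Phi_i$, we have $\sigma(M\otimes\cA)=M\otimes_\C B$, where now $B$ is the ind-MHS
$H^0(\Phi,\bO)$. So $\sigma(\Psi M)=(M\otimes_\C B)^G$, and (\ref{eqn:mu}) gives a
graded isomorphism $\sigma(\Psi M_k)\cong\sigma(\Psi M^t_k)$. Take a fixed degree
$p\ll0$ and then $k\gg0$. We find that $\rho$ and $\rho^t$ have the same number of
independent sections over $\Phi$. Thus $\rho^t$ factors through $\G$. By
continuity, so does $\rho^0$.
\end{proof}

\section{Variations Defined over $\F$}
\label{sec:rational}

\subsection{Stable subsets}

Let $R$ be a finite product of the affine $\F$-schemes $\Hom(\G,\GL_{N_i})$. By a
\emph{test ring} we mean a complete noetherian local $\C$-algebra $(\Lambda,\m)$
with residue field $\C$. A point of $R(\Lambda)$ is \emph{admissible} if its
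reduction mod $\m$ is unipotent at infinity.

If $\Lambda$ is artinian, an admissible point is a tuple of finite dimensional
complex representations that are unipotent at infinity. By
Theorem~\ref{thm:twist}(1), its twists are $\Lambda$-linear and natural in
$\Lambda$. They commute with direct sums. They also commute with $\Lambda$-duals,
since $\Hom_\Lambda(W,\Lambda)\subset W^\ast\otimes_\C\Lambda$. Passing to limits,
we obtain an action of $\C^\ast$ on the admissible points over all test rings. It
is holomorphic modulo each power of $\m$.

More generally, let $T$ be an affine scheme of finite type over $R_\C$. Suppose
that it has such an action on those of its points that lie over admissible points.

\begin{definition}
A closed subset $Z$ of $T$ is \emph{stable} if the action preserves the admissible
points of $Z(\Lambda)$ for every test ring $\Lambda$ that is a domain.
\end{definition}

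\begin{lemma}
\label{lem:stable}
Finite unions and intersections of stable subsets are stable. The singular locus
and the irreducible components of a stable subset are stable.
\end{lemma}

\begin{proof}
The first assertion is clear. Give the stable subset $Z$ its reduced structure, and
let $z\in Z(\C)$ be admissible. Twisting identifies the formal neighborhoods of $z$
and $z^t$ in $T$. This identification and its inverse carry the formal branches of
$Z$ into $Z$. The completed local rings of $Z$ are reduced, so the formal
neighborhoods in $Z$ correspond. Hence their singular loci correspond.

Let $Z_1$ be a component of $Z$. It suffices to treat the tautological point
$y\in Z_1(\Lambda)$ of a formal branch of $Z_1$. For some $k$, the point $y$ mod
$\m^k$ lies on no other component. The same then holds for $y^t$ when $t$ is near
$1$. For these $t$ we have $y^t\in Z_1(\Lambda)$, because $\Lambda$ is a domain.
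The identity theorem, applied modulo each power of $\m$, extends this to all $t$.
\end{proof}

The goal of this section is the following result.

\begin{theorem}
\label{thm:rational}
Let $Z$ be a nonempty closed subset of $R_\C$ whose points are unipotent at
infinity. Suppose that $Z$ is stable, defined over $\F$, and invariant under
conjugation. Then $Z$ has a point all of whose entries are $\cG_\C$-modules.
\end{theorem}

\subsection{Variations of minimal energy}

Choose a smooth projective curve $\Sigma\subset\Xbar$, transverse to $D$, such that
$\pi_1(\Sigma\cap X')$ surjects onto $\G$. Let $\rho$ be unipotent at infinity,
with canonical extension $E$. For a Griffiths transverse filtration $F$ of
$E|_\Sigma$ by subbundles, put
$$
e(F)=\sum_p\deg F^p=\sum_pp\deg\Gr^p_F.
$$
The \emph{energy} $e(\rho)$ is the maximum of these numbers. It is a non-negative
integer.

\begin{lemma}
\label{lem:max}
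If $\Gr_F$ is semistable, then $e(F)=e(\rho)$. If $\Gr_F$ is stable, then $F$ is the
only maximizing filtration, up to a shift.
\end{lemma}

\begin{proof}
Let $\widetilde F$ be another filtration. The images of the
$F^p\cap\widetilde F^{p+k}$ form a Higgs subsheaf $H_k$ of $\Gr_F$. Then
$$
e(\widetilde F)-e(F)=\sum_{p,q}(q-p)\deg\Gr_{\widetilde F}^q\Gr_F^p
=\sum_k\deg H_k\le0.
$$
In the stable case, equality forces each $H_k$ to be $0$ or $\Gr_F$.
\end{proof}

By (C), good filtrations restrict to maximizing ones. In particular,
$e(\rho^0)=e(\rho)$.

\begin{lemma}
\label{lem:open}
Let $\rho_n\to\rho$ be irreducible representations of $\G$ that are unipotent at
infinity. Suppose that $\rho_n(\gamma_j)$ is conjugate to $\rho(\gamma_j)$ for all
$n$ and $j$, and that $\rho$ underlies a complex variation polarized by $h$.
\begin{enumerate}
\item For large $n$, we have $e(\rho_n)\le e(\rho)$.
\item Suppose that $e(\rho_n)=e(\rho)$, and that $\rho_n$ preserves a hermitian
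form $h_n$ with $h_n\to h$. Then, for large $n$, $\rho_n$ underlies a complex
variation polarized by $h_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may pass to subsequences, and assume that $e(\rho_n)\ge e(\rho)$. The canonical
extensions $E_n$ and $E$ over $\Sigma$ are members of a holomorphic family. Let
$F_n$ be maximizing filtrations. By irreducibility they have no gaps, so after
shifting we may assume that their ranks are constant.

Relative Quot spaces are proper. So subsheaves of the $E_n$ of fixed rank and
degree subconverge to a subsheaf of $E$ of that rank and degree. This bounds the
$\deg F^p_n$ above, since a nonzero subsheaf contains one of the same rank and any
smaller degree. Their sum is bounded below, so we may assume that they are constant
and that $F_n$ converges. The saturation of the limit is Griffiths transverse, and
its value of $e$ is at least $e(\rho_n)$. Hence $e(\rho_n)=e(\rho)$, which proves
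(1). It also follows that the limit was already saturated. By Lemma~\ref{lem:max}
and (C), we may shift so that it is the Hodge filtration $F$. Thus $F_n\to F$
uniformly on $\Sigma$.

We claim that $(F_n,h_n)$ is a polarized variation on $\Sigma\cap X'$ for large
$n$. Positivity is clear on compact sets, so we work near a puncture. Let $N_n$ and
$N$ be the monodromy logarithms. The orbits of a real group are open in the real
points of a complex orbit. So, after conjugating by elements that tend to $1$, we
may assume that $h_n=h$ and $N_n=N$. The period maps are $e^{zN}\psi_n(q)$, where
$q=e^{2\pi iz}$ and $\psi_n\to\psi$ uniformly on a disk.

The flags $\psi_n(0)$ lie in the scheme defined by $NF^p\subset F^{p-1}$. Its
tangent space at $\psi(0)$ is
$$
\{v\in\End W:[N,v]\in F^{-1}\End W\}/F^0\End W.
$$
Since $\operatorname{ad}N$ is strict on the limit MHS, the centralizer of $N$
surjects onto this space. So the orbit of the centralizer is open, and
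$\psi_n(0)=g_n\psi(0)$, where $g_n\to1$ and $g_n$ commutes with $N$. Write
$\psi_n(q)=u_n(q)\psi_n(0)$, with $u_n(q)=1+O(|q|)$ uniformly in $n$.

Let $\cP$ be the period domain. Let $\widehat F$ be the real split Hodge filtration
attached to the limit MHS, and let $\epsilon_y\in U(h)$ act by $y^{k/2}$ on its
summand of weight $k$, with weights centered at $0$. Then
$\epsilon_y\psi(0)\to\widehat F$ as $y\to\infty$, and $e^{iN}\widehat F\in\cP$.
These are \cite[\S2 and Lem.~3.12]{cks}, applied to the sum of the variation and
its conjugate. With $y=\operatorname{Im}z$,
$$
\epsilon_ye^{iyN}\psi_n(q)=e^{iN}\,(\epsilon_yu_n(q)\epsilon_y^{-1})\,
(\epsilon_yg_n\epsilon_y^{-1})\,\epsilon_y\psi(0).
$$
The first bracket tends to $1$ as $y\to\infty$, uniformly in $n$, since $|q|$
decays exponentially. The second tends to $1$ as $n\to\infty$, uniformly in
$y\ge1$, since $g_n$ preserves the weight filtration of $N$. So
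$e^{zN}\psi_n(q)\in\cP$ for $y\ge y_0$ and $n\ge n_0$. This proves the claim.

Finally, a good filtration of $\rho_n$ restricts on $\Sigma$ to a shift of $F_n$,
by Lemma~\ref{lem:max}. Its graded Higgs bundle is therefore stable on $\Sigma$.
So it is a single Hodge--Higgs bundle, belonging to some complex variation on $X'$.
By (C), this variation has monodromy $\rho_n$ on $\Sigma\cap X'$, and hence on
$X'$. Its polarization is a real multiple of $h_n$. The sign can be corrected by
shifting the Hodge filtration.
\end{proof}

\subsection{Totally real points}

For $\F=\Q$, the next lemma is a case of Moret-Bailly's theorem \cite{mb}. His
method applies to any subfield of $\R$.

\begin{lemma}
\label{lem:mb}
Let $T$ be a nonempty smooth affine $\F$-scheme of finite type. Let
$\Omega\subset T(\R)$ be an open set that meets every component of $T_\C$. Then $T$
has a closed point all of whose complex points lie in $\Omega$.
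\end{lemma}

\begin{proof}
We may assume that $T$ is irreducible over $\F$ and of positive dimension. If
$\dim T\ge2$, take a real hypersurface that meets each geometric component
transversely at a point of $\Omega$. By Bertini's theorem, some nearby hypersurface
over $\F$ cuts each component in a smooth irreducible variety. This reduces us to a
curve. Let $\cL$ be an ample line bundle on its smooth completion $\overline T$.

Let $T_1$ be a component of $\overline T_\R$, with genus $g$ and jacobian $J$. We
claim that, for large and sufficiently divisible $n$, the bundle $\cL^n|_{T_1}$ has
a real section whose zeros are simple and lie in $\Omega$. This is clear if $g=0$.
Otherwise, take a base point $P$ and disjoint intervals $I_1,\dots,I_g$ in one arc
of $\Omega$, chosen so that the Abel--Jacobi map identifies $\prod I_l$ with an
open subset $U$ of the torus $J(\R)^0$. Write $\deg\cL^n|_{T_1}=kg$. The class of
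$\cL^n(-kgP)$ lies in $J(\R)^0$. Since $k$ is large, it equals $ku$ for some
$u\in U$. Choose a tangent vector $v$ at $u$ with nonzero component along each
$I_l$. Choose distinct small numbers $c_1,\dots,c_k$ with sum $0$. The points
$u+c_iv$ correspond to disjoint divisors in $\Omega$, and their sum is a divisor of
$\cL^n$. This proves the claim.

The claimed property is open, and $H^0(\overline T,\cL^n)$ is dense in
$H^0(\overline T_\R,\cL^n)$. So some section over $\F$ has all of its zeros in
$\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
If some point of $Z$ has a reducible entry, then $Z$ contains a point in which that
entry is block diagonal. Replace $R$ by the corresponding product of block diagonal
representations, and $Z$ by its intersection with it. After finitely many steps,
all entries of all points of $Z$ are irreducible. Then replace $Z$ by a minimal
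subset that satisfies the hypotheses.

By Lemma~\ref{lem:stable} and minimality, $Z$ is smooth. By
Theorem~\ref{thm:twist}(4), upper bounds on the ranks of the
$(\rho_i(\gamma_j)-1)^k$ define stable subsets. So the Jordan types of the local
monodromies are constant on $Z$. For $\rho\in Z$, the limit $\rho^0$ lies in $Z$,
and its entries are complex variations. The dual of $\rho^0$ is thus isomorphic to
its complex conjugate, which lies in $Z$. So $Z$ meets its image $Z^\ast$ under
duality. By minimality, $Z=Z^\ast$.

Let $T$ be the $\F$-scheme of pairs $(\rho,h)$, where $\rho$ is a point of the Weil
restriction of $Z$ from $\F(i)$ to $\F$, and $h$ is a tuple of nondegenerate
hermitian forms preserved by $\rho$. Over $\C$, it parametrizes triples
$(\rho,\rho',h)$ in $Z\times Z\times\prod\GL_{N_i}$ with ${}^t\rho'h\rho=h$. Since
$Z=Z^\ast$, we have $T_\C\cong Z\times\prod\GL_{N_i}$. In particular, $T$ is smooth.
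Let $\Omega$ be the interior of the set of points of $T(\R)$ whose entries are
polarized complex variations.

Let $Z_1$ be a component of $Z$. It is stable and invariant under conjugation.
Choose $\rho\in Z_1$ to minimize the sum of the energies of its entries. Then
$\rho^0$ is another minimum in $Z_1$, and it has a polarization $h$. By
Lemma~\ref{lem:open}(1), the energy of each entry is constant on $Z_1$ near
$\rho^0$. By Lemma~\ref{lem:open}(2), $(\rho^0,h)\in\Omega$. So $\Omega$ meets each
component of $T_\C$.

Lemma~\ref{lem:mb} now gives a point of $T(K)$, for a finite extension $K$ of $\F$,
all of whose conjugates lie in $\Omega$. View an entry $(\rho_i,h_i)$ as an
$\F$-local system with fiber $K(i)^{N_i}$. Over $\R$, it is the direct sum of the
real variations of weight $0$ that underlie its conjugates. This sum is polarized
by $\tr_{K(i)/\F}h_i$, which is defined over $\F$. So it is an object of $\MHS(X)$,
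and each conjugate of $\rho_i$ is a summand of its complexification. (This last
step is as in \cite[Thm.~5]{simpson:higgs}.)
\end{proof}

\section{Deforming Yoneda Extensions}
\label{sec:yoneda}

\subsection{A parameter space}

Fix a bounded complex $A^\bu$ in $\MHS(X)$, in non-negative degrees, whose terms
are unipotent at infinity. Fix an integer $m\ge0$ and ranks $N_0,\dots,N_n$. Let
$Y$ be the affine $\F$-scheme of tuples $(\rho,d,f,w,z)$, where
\begin{itemize}
\item $\rho\in R$ defines $\G$-modules $W^0,\dots,W^n$ of the given ranks;
\item $d$ is an equivariant differential on $W^\bu$, and $f:A^\bu\to W^\bu$ is an
equivariant chain map;
\item $w\in(W^m)^\G$ and $z\in(A^{m+1})^\G$ satisfy $dw=f(z)$.
\end{itemize}
Let $Y^\circ$ be the open subset on which $f$ is injective with acyclic cokernel.

Put $K=\C((s))$. Call a finite dimensional $K[\G]$-module \emph{tame} if it has a
$\G$-stable $\C[[s]]$-lattice whose reduction is a $\cG_\C$-module. Subquotients of
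tame modules are tame.

\begin{proposition}
\label{prop:arc}
Let $y\in Y(\C)$ be a point at which $\rho$ has type $\fl$. Then $y$ lies on an
$\F$-irreducible component $Y_1$ of $Y$ with the following property. Every nonempty
open $\F$-subscheme of $Y_1$ has a $K$-point at which all $W^i$ are tame.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:twist}(1) and (3), the formula
$$
y^t=(\rho^t,\ d,\ f\mu_t^{-1},\ w,\ \mu_tz)
$$
defines a holomorphic map $\C^\ast\to Y(\C)$ with $y^1=y$. Its image lies in one
component $Y_1$. The same formula defines an action on the admissible points of
$Y_\C$. By Lemma~\ref{lem:stable}, $Y_{1,\C}$ is stable.

The connected group $\prod\GL_{N_i}$ acts on $Y$. So does $\mathbb G_m$, which
scales $d$, $f^i$, $w$ and $z$ with weights $1$, $i+1$, $m+2$ and $1$. Both groups
preserve $Y_1$. Since the weights are positive, the image of $Y_1$ in $R$ is the
closed set $\{\rho:(\rho,0,0,0,0)\in Y_1\}$. This set is stable and invariant under
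conjugation. It contains $\rho^0$, by Theorem~\ref{thm:twist}(2). Its points that
are unipotent at infinity therefore form a set to which
Theorem~\ref{thm:rational} applies.

So $Y_1$ has a complex point at which all $W^i$ are $\cG_\C$-modules. A nonempty
open $\F$-subscheme is dense in $Y_{1,\C}$. It thus contains the generic point of a
formal arc centered at this complex point.
\end{proof}

\begin{lemma}
\label{lem:extend}
Let $I^\bu$ be the standard resolution of the $\cG_\C$-module $V_\C$. Take a
$K$-point of $Y^\circ$ at which all $W^i$ are tame. Then each equivariant chain map
$A^\bu_\C\to I^\bu$ extends along $f$ to a $K[\G]$-linear chain map
$g:W^\bu\to I^\bu((s))$.
\end{lemma}

\begin{proof}
Write $I^p=U\otimes\cO(\cG_\C)$, with $U$ a vector space. Let $L$ be a lattice in a
tame module $W$, as in the definition. Each $L/s^k$ is a $\cG_\C$-module, by
Proposition~\ref{prop:group}. So evaluation at the identity identifies the
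equivariant $\C[[s]]$-linear maps $L\to I^p[[s]]$ with all $\C[[s]]$-linear maps
$L\to U[[s]]$. Inverting $s$ gives
$$
\Hom_{K[\G]}\big(W,I^p((s))\big)=\Hom_K\big(W,U((s))\big),
$$
which is exact in $W$. Since $f$ is injective with acyclic cokernel, $g$ can now be
constructed degree by degree, as for an injective resolution.
\end{proof}

\subsection{Passing to a finite cover}

\begin{lemma}
\label{lem:cover}
For each complex representation $\rho$ of $\G$, there is a connected finite
\'etale cover of $X$ on which $\rho$ has type $\fl$, for some $\fl$.
\end{lemma}

\begin{proof}
Let $\Theta$ be the group generated by the eigenvalues of the $\rho(\gamma_j)$.
Take a finitely generated subring of $\C$ that contains $\Theta$ and the matrix
entries of $\rho$. Choose a maximal ideal $\m$ whose residue characteristic does
not divide the order of the torsion subgroup of $\Theta$. Take the cover defined by
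the kernel of $\rho$ mod $\m$, and compactify the corresponding cover of $X'$ over
$\Xbar$. Each new local monodromy is a product of commuting conjugates of the
$\rho(\gamma_j)$. So its eigenvalues lie in the free abelian group
$\Theta\cap(1+\m)$. Let $2\pi i\fl$ be the $\Q$-span of logarithms of a basis of
this group.
\end{proof}

Let $p$ be a finite \'etale cover. The exact functors $p^\ast$ and $p_\ast$ preserve
admissible variations, and hence their subquotients. The identity functor is a
summand of $p_\ast p^\ast$. Thus an element of $H^n(\cG,V)\otimes\C$ vanishes if its
pullback does. Likewise, a class lies in $(\im\beta^n)\otimes\C$ if its pullback
does. We may therefore assume that finitely many given local systems have type
$\fl$. Those that underlie variations are then unipotent at infinity.

\subsection{Proof of Theorem~\ref{thm:image}}

We may assume that $n\ge1$. We first prove the assertion about images. Clearly
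$\im\beta^n\subset\im\alpha^n$. Let $c\in\im\alpha^n$ be the class of an exact
sequence of local systems
$$
0\to V_\C\to W^0\to\cdots\to W^{n-1}\to W^n=\C\to0,
$$
which we may assume to have type $\fl$. Take $A^\bu=\V$ in degree $0$, and take
$m=n$. With $w=1$ and $z=0$, the sequence is a point $y$ of $Y^\circ(\C)$.

At any point of $Y^\circ$, the invariant cocycle $w$ has a class $\kappa$ in
$H^n(X,W^\bu)\cong H^n(X,\V)$. Compute these groups with the cellular cochains of a
finite complex that is homotopy equivalent to $X$. Over $Y^\circ$, the map $f$ is a
quasi-isomorphism of bounded complexes of vector bundles. So $\kappa$ is an
$\F$-morphism from $Y^\circ$ to the affine space $H^n(X,\V)$. We have
$\kappa(y)=\pm c$.

Let $Y_1$ be as in Proposition~\ref{prop:arc}. Suppose that
$c\notin(\im\beta^n)\otimes\C$. Then $Y_1\cap Y^\circ$ has a tame $K$-point at which
$\kappa\notin(\im\beta^n)\otimes K$. Let $g$ be as in Lemma~\ref{lem:extend}, and
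write $g(w)=\sum w_js^j$. Each $w_j$ is an invariant cocycle of $I^n$. Cellular
cochains of a finite complex commute with the formation of Laurent series, so
$$
\kappa=\sum_j\beta^n[w_j]\,s^j\in(\im\beta^n)\otimes K.
$$
This is a contradiction.

We now prove injectivity. Let $J^\bu$ be the standard resolution of $V_\C$ for the
complex proalgebraic completion of $\G$. Its invariants compute
$\Ext^\bu_{\Loc(X)}(\C,\V_\C)$. It contains $I^\bu$, by
Proposition~\ref{prop:group}. Let $z_0\in I^n$ be an invariant cocycle with
$z_0=dw_0$, where $w_0\in(J^{n-1})^\G$. We must show that $z_0$ is a coboundary in
$(I^\bu)^\G$.

Choose a finite dimensional subcomplex $A^\bu$ of the standard resolution of $\V$,
in $\MHS(X)$ and in degrees $0,\dots,n$, which resolves $\V$ and has
$z_0\in A^n_\C$. To do this, take $A^n$ inside the cocycles. Then, in descending
order, choose $A^{i-1}$ to map onto the cocycles of $A^i$, with $A^0\supset\V$. In
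the same way, choose a finite dimensional resolution $W^\bu\subset J^\bu$ of $V_\C$,
in the same degrees, that contains $A^\bu_\C$ and $w_0$. After pulling these data
back to a finite cover, we may assume that they have type $\fl$. Over the cover we
use any map of resolutions $A^\bu\to I^\bu$ defined over $\F$. With $m=n-1$, the
data form a point $y\in Y^\circ(\C)$.

Let $B$ be the kernel of the map $(A^n)^\G\to H^n(\cG,V)$. Suppose that
$z_0\notin B\otimes\C$. Then Proposition~\ref{prop:arc} gives a tame $K$-point of
$Y^\circ$ with $z\notin B\otimes K$. By Lemma~\ref{lem:extend}, the image of $z$ in
$I^n((s))$ is $d\,g(w)$, and $g(w)$ is invariant. So every Laurent coefficient of
$z$ lies in $B\otimes\C$. This contradiction completes the proof. \qed

\begin{proof}[Proof of Corollary~\ref{cor:image}]
By Theorem~\ref{thm:image}, $\beta^{n-1}$ is bijective and $\beta^n$ is injective.
Since $\beta^n$ is a morphism of MHS, it identifies $\Hdg H^n(\cG,V)$ with the space
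of Hodge classes that lie in $\im\alpha^n$. The result follows from
(\ref{eqn:diagram}).
\end{proof}

\section{Vanishing above the Dimension}
\label{sec:vanishing}

In this section we prove Theorem~\ref{thm:vanishing}. Let $f:X\to S$ be a
projective morphism to an affine variety. Let $\eta$ be the first Chern class of an
ample line bundle, and suppose that it is decomposable. When discussing positivity,
we identify $\Q(1)$ with $\Q$.

\subsection{A positive normal function}

\begin{lemma}
\label{lem:normal}
There is a polarized variation $(\bL,\psi)$ of $\Q$-Hodge structure of weight $-1$
over $X$, and a class $a\in\Hdg H^1(X,\bL)$, with the following property. For every
closed subvariety of a fiber of $f$, the class $\omega=\psi(a\cup a)$ pulls back to
the class of an ample $\Q$-divisor on its normalization $Y$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:image} with $\F=\Q$. It shows that
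$\eta\in\Hdg H^2(X,\Q(1))$ lies in $\im\beta^2$. So $\eta$ dies in some rational
variation $\V\supset\Q(1)$. Divide $\V$ by $W_{-3}\V$, and then by a complement of
$\Q(1)$ in $W_{-2}$. We may thus assume that $W_{-2}\V=\Q(1)$. Put
$\bL=\Gr^W_{-1}\V$ and choose a polarization $\psi$.

By strictness, $\eta$ is the boundary of an element of $W_0H^1(X,\V/\Q(1))$. If a
variation $\bU$ has weights $\ge k$, then $H^1(X,\bU)\subset H^1(X',\bU)$ has
weights $\ge k+1$. So this element comes from some $b\in W_0H^1(X,\bL)$, and
$W_0H^1(X,\bL)$ is pure. By semisimplicity, we may take $b$ to be a Hodge class. The
boundary map is cup product with the class of the extension $W_{-1}\V$. Hence
$\eta=\psi(b'\cup b)$ for some $b'\in\Hdg H^1(X,\bL)$. Put $a=b+b'$ and $c=b-b'$.
The pairing is symmetric, so
$$
\omega=4\eta+\psi(c\cup c).
$$

The Hodge class $c$ is the class of an extension of variations of $\Q$ by $\bL$. The
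Hodge filtration of this extension descends to $Y$ from a resolution, because it is
constant on the fibers and $Y$ is normal. Local liftings of $1$ to $F^0$ show that
the image of $c$ in $H^1(Y,\bL\otimes\cO_Y)$ comes from $H^1(Y,F^0)$. Since
$\psi(F^0,F^0)=0$, the class $\psi(c\cup c)$ dies in $H^2(Y,\cO_Y)$. It is therefore
the class of a $\Q$-Cartier divisor. By the Hodge--Riemann relations, it has
non-negative degree on every smooth projective curve that maps to $Y$. (This is the
positivity of the biextension class; cf.\ \cite{hain:normal}.) So $\omega$ is the
sum of an ample class and a nef class.
\end{proof}

Lift $a$ to an extension of variations $0\to\F\to\bE\to\bL_\F^\ast\to0$. Put
$$
\bS=\varinjlim_m\Sym^m\bE,
$$
where the transition maps are multiplication by $1\in\F$.

\subsection{A Nakano identity}

\begin{proposition}
\label{prop:nakano}
Let $Y$ be as in Lemma~\ref{lem:normal}, and let $r=\dim Y$. Let $\bU$ be a
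polarized variation of Hodge structure on a dense smooth Zariski open subset of
$Y$. Then $\IH^n(Y,\bS\otimes\bU)=0$ for $n>r$.
\end{proposition}

\begin{proof}
We work over $\R$. For a local section $v$ of $\bL$, let $\iota_v$ be the derivation
of $\Sym\bL$ with $\iota_vv'=\psi(v,v')$. Polarize $\Sym^m\bL$ by
$$
Q(v_1\cdots v_m,v'_1\cdots v'_m)=\sum_\sigma\prod_i\psi(v_i,v'_{\sigma(i)}),
$$
and tensor this with the polarization of $\bU$. Then
\begin{equation}
\label{eqn:adjoint}
Q(vu,u')=Q(u,\iota_vu'),\qquad Q(\iota_vu,u')=-Q(u,vu').
\end{equation}
Put $M^n_m=\IH^n(Y,\Sym^m\bL\otimes\bU)$. Cup product with $a$, followed by
multiplication or by contraction, gives operators
$$
\delta:M^n_m\to M^{n+1}_{m+1},\qquad \delta':M^n_m\to M^{n+1}_{m-1}.
$$
They are morphisms of Hodge structure of types $(0,0)$ and $(1,1)$, so they commute
with the Weil operator $C$. Let $\ell$ be cup product with $\omega$. Since $a$ has
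odd degree and $[\iota_v,v']=\psi(v,v')$, we have
$$
\delta^2=\delta'^2=0,\qquad \delta\delta'+\delta'\delta=\ell.
$$
Filter $\bS$ by the $\Sym^m\bE$, and identify $\bL^\ast$ with $\bL$ using $\psi$. Up
to sign, the first page of the resulting spectral sequence is $(M,\delta')$. The
filtration is exhaustive and bounded below. So it suffices to show that $\delta'$ is
exact in degrees $n>r$.

The hard Lefschetz theorem and the Hodge--Riemann relations hold for $\ell$ on each
$M^\bu_m$, by \cite[Thm.~5.3.1]{saito:hm} and \cite[Thm.~3.21]{saito:mhm}. The signs
in these relations depend only on the dimension, the degree and the weight, so they
are the signs of the smooth case. Explicitly, write $(\ ,\ )$ for the intersection
pairing induced by $Q$, and put $\varepsilon(n)=(-1)^{n(n-1)/2}$. Then
$\varepsilon(k)(u,\ell^{r-k}Cu)>0$ for nonzero primitive $u$ of degree $k$.

Complete $\ell$ to an $\mathfrak{sl}_2$-triple, with $[\ell,\Lambda]=n-r$ in degree
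$n$. Put $\mathsf w=e^\ell e^{-\Lambda}e^\ell$. For $u$ as above,
$$
\mathsf w\,\frac{\ell^ju}{j!}=(-1)^j\frac{\ell^{r-k-j}u}{(r-k-j)!}.
$$
Also $\varepsilon(k+2j)=(-1)^j\varepsilon(k)$. It follows that
$$
\langle u,u'\rangle=\varepsilon(n)(u,\mathsf wCu')
$$
is a positive definite inner product on $M^n_m$. For $u$ of degree $n$,
(\ref{eqn:adjoint}) gives $(\delta u,u')=(-1)^n(u,\delta'u')$ and
$(\delta'u,u')=-(-1)^n(u,\delta u')$. Since
$\varepsilon(n+1)=(-1)^n\varepsilon(n)$, the adjoints are
$$
\delta^\ast=\mathsf w^{-1}\delta'\mathsf w,\qquad
\delta'^\ast=-\mathsf w^{-1}\delta\,\mathsf w.
$$
The operators $\delta$ and $\delta'$ have degree $1$ and commute with $\ell$. So
they are highest weight vectors of weight $1$ for the adjoint action of
$\mathfrak{sl}_2$. Hence $\delta^\ast=[\Lambda,\delta']$ and
$\delta'^\ast=-[\Lambda,\delta]$. Therefore
$$
(\delta\delta^\ast+\delta^\ast\delta)-(\delta'\delta'^\ast+\delta'^\ast\delta')
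=[\Lambda,\delta\delta'+\delta'\delta]=[\Lambda,\ell]=r-n.
$$
For $n>r$, the Laplacian of $\delta'$ is thus positive definite on each of the
finite dimensional spaces $M^n_m$. So $\delta'$ is exact there.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
Let $X_s$ be a fiber of $f$. The simple mixed Hodge modules on $X_s$ are the
intersection complexes of polarizable variations on its subvarieties. Intersection
cohomology is unchanged by normalization. So Proposition~\ref{prop:nakano} gives
$H^n(X_s,M\otimes\bS)=0$ for $n>0$ and for every mixed Hodge module $M$ on $X_s$.
The restriction of $\V$ to $X_s$ lies in perverse degrees $\le\dim X_s$. Hence
$$
H^q(X_s,\V\otimes\bS)=0\quad\text{for } q>\dim X_s.
$$

The set $S_q=\{s:\dim X_s\ge q\}$ is closed in $S$, and has dimension at most $d-q$.
Fix $m$. As $m'$ grows, the kernels of the maps of constructible sheaves
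$$
R^qf_\ast(\V\otimes\Sym^m\bE)\to R^qf_\ast(\V\otimes\Sym^{m'}\bE)
$$
stabilize. By proper base change, the image is supported on $S_q$ for large $m'$. By
Artin's vanishing theorem, this image has no cohomology in degrees $p>d-q$. So the
direct limit of the Leray spectral sequences has $E_2^{p,q}=0$ for $p+q>d$. Thus
$H^n(X,\V\otimes\bS)=0$ for $n>d$. Take $\V'=\V\otimes\Sym^m\bE$, with $m$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
The equivalence follows from Theorem~\ref{thm:image} and Lemma~\ref{lem:formal}.
Suppose that $X$ is projective over an affine variety, and that the conditions hold
with $m=\max(2,\dim X)$. Then $H^n(X,\bO)=0$ for $1\le n\le m$, and all classes in
$H^2(X,\C)$ are decomposable. By Theorem~\ref{thm:vanishing} and ($\ast$),
$H^n(X,\bO)=0$ for $n>\dim X$ as well. Now apply Lemma~\ref{lem:formal} again.
\end{proof}

\section{Examples}
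\label{sec:examples}

\subsection{The bound in Theorem~\ref{thm:criterion}}

For $X=\mathbb P^1$, the map $\alpha^2$ is zero. So degree $2$ is needed in
dimension $1$. Let $X$ be a smooth and sufficiently ample divisor in an abelian
variety $A$ of dimension $d+1\ge3$. Then $\G=\pi_1(A)$ is free abelian, and
$\Ext^n_{\Loc(X)}(\C,\V_\C)=H^n(A,\V_\C)$. By the Lefschetz hyperplane theorem,
$\alpha^n$ is bijective for $n<d$. But $\alpha^d$ is not surjective for $\V=\F$. So
$\theta^n$ is bijective for all $\V$ when $n<d$, and not when $n=d$.

\subsection{The hypothesis on $X$}

For $d\ge2$, the variety $\C^d-\{0\}$ has the homotopy type of $S^{2d-1}$. The
conditions of Theorem~\ref{thm:criterion} hold for $m=2d-2$, which is at least
$\max(2,d)$. They fail for $m=2d-1$.

\subsection{The injection in Theorem~\ref{thm:image}}

Let $P$ be the product of three free groups of rank $2$. Let $\G$ be the kernel of
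the map $P\to\Z$ that sends all six generators to $1$. This is Stallings' group. It
is the fundamental group of a quasi-projective manifold $X$, by \cite{dps}.

Let $\chi_t$ be the character of $P$ that sends each generator to $t\in\C^\ast$. Its
restriction to each free factor has nonzero $H^1$. The product of three such classes
is a nonzero element $c_t$ of $H^3(P,\chi_t)$. Being a Yoneda product, its
restriction to $H^3(\G,\C)$ comes from $\Ext^3_{\Loc(X)}(\C,\C)$.

The kernel of this restriction map is $H^1(\Z,H^2(\G,\C)\otimes\chi_t)$. It vanishes
for all but finitely many $t$, because $\G$ is finitely presented. The remaining
$c_t$ restrict to eigenvectors of $\Z$ with distinct eigenvalues. So
$\Ext^3_{\Loc(X)}(\C,\C)$ has uncountable dimension. For $\F=\Q$, however,
$\cO(\cG)$ has countable dimension, and so does $H^3(\cG,\Q)$. The injection is
therefore not surjective.

\begin{thebibliography}{99}

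\bibitem{arapura}
D.~Arapura: \emph{The Hodge theoretic fundamental group and its cohomology}, in The
geometry of algebraic cycles, Clay Math.\ Proc.\ 9 (2010), 3--22.

\bibitem{bbt}
B.~Bakker, Y.~Brunebarbe, J.~Tsimerman: \emph{The linear Shafarevich conjecture for
quasiprojective varieties and algebraicity of Shafarevich morphisms},
arXiv:2408.16441.

\bibitem{cks}
E.~Cattani, A.~Kaplan, W.~Schmid: \emph{Degeneration of Hodge structures}, Ann.\ of
Math.\ 123 (1986), 457--535.

\bibitem{de}
M.~D'Addezio, H.~Esnault: \emph{On the universal extensions in Tannakian
categories}, Int.\ Math.\ Res.\ Not.\ (2022), arXiv:2009.14170.

\bibitem{deligne}
P.~Deligne: \emph{Un th\'eor\`eme de finitude pour la monodromie}, in Discrete
groups in geometry and analysis, Progr.\ Math.\ 67 (1987), 1--19.

\bibitem{dps}
A.~Dimca, S.~Papadima, A.~Suciu: \emph{Quasi-K\"ahler Bestvina--Brady groups},
J.~Algebraic Geom.\ 17 (2008), 185--197.

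\bibitem{ev}
H.~Esnault, E.~Viehweg: \emph{Logarithmic de Rham complexes and vanishing theorems},
Invent.\ Math.\ 86 (1986), 161--194.

\bibitem{es}
P.~Eyssidieux, C.~Simpson: \emph{Variations of mixed Hodge structure attached to the
deformation theory of a complex variation of Hodge structures}, J.~Eur.\ Math.\
Soc.\ 13 (2011), arXiv:0902.2626.

\bibitem{gl}
M.~Green, R.~Lazarsfeld: \emph{Deformation theory, generic vanishing theorems, and
some conjectures of Enriques, Catanese and Beauville}, Invent.\ Math.\ 90 (1987),
389--407.

\bibitem{hain}
R.~Hain: \emph{Deligne--Beilinson cohomology of affine groups}, arXiv:1507.03144.

\bibitem{hain:normal}
R.~Hain: \emph{Normal functions and the geometry of moduli spaces of curves},
arXiv:1102.4031.

\bibitem{jacobsen}
E.~Jacobsen: \emph{Malcev completions, Hodge theory, and motives}, arXiv:2205.13073.

\bibitem{kashiwara}
M.~Kashiwara: \emph{A study of variation of mixed Hodge structure}, Publ.\ RIMS 22
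(1986), 991--1024.

\bibitem{kpt}
L.~Katzarkov, T.~Pantev, B.~To\"en: \emph{Algebraic and topological aspects of the
schematization functor}, Compos.\ Math.\ 145 (2009), 633--686.

\bibitem{langer}
A.~Langer: \emph{Nearby cycles and semipositivity in positive characteristic},
J.~Eur.\ Math.\ Soc.\ 24 (2022). Numbering as in arXiv:1902.05745.

\bibitem{lp}
R.~Lazarsfeld, M.~Popa: \emph{Derivative complex, BGG correspondence, and numerical
inequalities for compact K\"ahler manifolds}, Invent.\ Math.\ 182 (2010), 605--633.

\bibitem{mochizuki}
T.~Mochizuki: \emph{Kobayashi--Hitchin correspondence for tame harmonic bundles and
an application}, Ast\'erisque 309 (2006).

\bibitem{mb}
L.~Moret-Bailly: \emph{Groupes de Picard et probl\`emes de Skolem II}, Ann.\ Sci.\
\'Ecole Norm.\ Sup.\ 22 (1989), 181--194.

\bibitem{saito:hm}
M.~Saito: \emph{Modules de Hodge polarisables}, Publ.\ RIMS 24 (1988), 849--995.

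\bibitem{saito:mhm}
M.~Saito: \emph{Mixed Hodge modules}, Publ.\ RIMS 26 (1990), 221--333.

\bibitem{schmid}
W.~Schmid: \emph{Variation of Hodge structure: the singularities of the period
mapping}, Invent.\ Math.\ 22 (1973), 211--319.

\bibitem{simpson:curves}
C.~Simpson: \emph{Harmonic bundles on noncompact curves}, J.~Amer.\ Math.\ Soc.\ 3
(1990), 713--770.

\bibitem{simpson:higgs}
C.~Simpson: \emph{Higgs bundles and local systems}, Publ.\ Math.\ IH\'ES 75 (1992),
5--95.

\bibitem{simpson:iterated}
C.~Simpson: \emph{Iterated destabilizing modifications for vector bundles with
connection}, Contemp.\ Math.\ 522 (2010), 183--206.

\bibitem{sz}
J.~Steenbrink, S.~Zucker: \emph{Variation of mixed Hodge structure I}, Invent.\
Math.\ 80 (1985), 489--542.

\bibitem{wu}
C.~Wu: \emph{Minimal energy local systems on curves}, preprint.

\end{thebibliography}

\end{document}
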